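\documentclass[12pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{SL}{Schneider-Lang Theorem}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\numberwithin{equation}{subsection}

\def\bC{\mathbb{C}}
\def\bQ{\mathbb{Q}}
\def\bZ{\mathbb{Z}}
\def\bG{\mathbb{G}}
\def\Qb{\bar{\mathbb{Q}}}
\def\ol{\overline}
\def\ra{\rightarrow}
\newcommand{\mb}{\mathcal{M}_B}
\DeclareMathOperator{\homo}{Hom}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}

\title[Absolute sets of rank one local systems]{A short proof of the structure theorem for absolute sets of rank one local systems}
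\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Budur and Wang, extending work of Simpson, showed that an absolute $\Qb$-constructible set of rank one local systems on a smooth complex variety is a Boolean combination of torsion-translated subtori. We give a short proof of this theorem and of its version over $\bC$. The proof restricts to a curve and works with periods of differentials of the third kind. It uses no de Rham moduli spaces, no Hodge theory, and no previously known bi-algebraicity or Ax-Schanuel theorem. The only result quoted from transcendence theory is the classical theorem of Schneider and Lang.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The question}\label{subQ} Consider a smooth complex algebraic variety $X$. Its rank one local systems form the algebraic group
$$
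\mb(X,1)=\homo(H_1(X,\bZ),\bC^*),
$$
which is defined over $\bQ$. By the Riemann-Hilbert correspondence \cite{De}, this is also the group of algebraic line bundles on $X$ with a regular flat connection, up to isomorphism. Connections can be conjugated by any field automorphism $\sigma$ of $\bC$. One obtains isomorphisms of abstract groups
$$
\mb(X,1)\ra\mb(X^\sigma,1),\qquad \chi\mapsto\chi^\sigma,
$$
compatible with pullbacks and with composition of automorphisms. They are in general not continuous. {\it Which constructible sets stay constructible under all of them?}

\subsection{Absolute sets} Let $K$ be $\bC$ or $\Qb$. A subset $S$ of $\mb(X,1)$ is {\bf absolute $K$-constructible} if its image $S^\sigma$ is a $K$-constructible subset of $\mb(X^\sigma,1)$ for every $\sigma\in\Aut(\bC)$. Each $S^\sigma$ is then absolute $K$-constructible as well. The absolute sets of \cite{BW} satisfy this definition, see Remark \ref{rmkDef}. By a {\bf Boolean combination} of sets we mean the result of finitely many unions, intersections, and complements.

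\begin{theorem}[Budur-Wang]\label{thrmMain}
Let $X$ be a smooth complex algebraic variety and $S\subset\mb(X,1)$.
\begin{enumerate}
\item If $S$ is absolute $\bC$-constructible, it is a Boolean combination of translated subtori.
\item If $S$ is absolute $\Qb$-constructible, it is a Boolean combination of torsion-translated subtori.
\end{enumerate}
\end{theorem}

This is \cite[Theorems 1.3.1 and 9.1.2]{BW}. The projective case is due to Simpson \cite{Si}. The proof in \cite{BW} passes to the moduli space of logarithmic connections and shows, by a criterion for analytically constructible sets, that $S$ becomes algebraic there. It then quotes the classification of subvarieties that are algebraic in both moduli spaces from \cite{BW3}, and the torsion property from \cite{BW1}. Both of these build on Simpson's theorems.

For projective $X$, the step which says that bi-algebraic subvarieties are translated subtori was reproved by Oswal \cite{Os} using o-minimality, and by Pila-Tsimerman \cite{PT} using the Ax-Schanuel theorem for commutative algebraic groups. Esnault-Kerz \cite{EK} proved a $p$-adic counterpart of the theorem, with a different hypothesis. For more on absolute sets, see \cite{BLW, BBT, Le}.

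\subsection{The proof} One can assume that $X$ is a curve. Every rank one local system then has monodromy $\gamma\mapsto\exp\int_\gamma\omega$ for a rational $1$-form $\omega$, and we work with algebraic families of such forms. There are four steps.
\begin{enumerate}
\item The local systems in a family are Zariski dense in a translated subtorus. The reason is that the periods are meromorphic in the parameter, even at infinity (Proposition \ref{propAL}).
\item An absolute set contains either almost all or almost none of the members of a family (Lemma \ref{lem01}). Hence the components of its closure are translated subtori.
\item These components are again absolute, because conjugation is a group isomorphism (Lemma \ref{lemGp}).
\item Over $\Qb$ they contain torsion points, by one application of the Schneider-Lang theorem (Proposition \ref{propTors}).
\end{enumerate}
No analytic set has to be proved algebraic, and the compact and non-compact cases are treated together. Besides textbook algebraic geometry, we quote only the Riemann-Hilbert correspondence, the Lefschetz hyperplane theorem, the generalized Jacobian, and the Schneider-Lang theorem. The last one also underlies Simpson's proof. Some such input is unavoidable: for the form $\sqrt2\,dz/z$ on $\bC^*$, part (2) of the theorem says that $e^{2\pi i\sqrt2}$ is transcendental.

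Several devices are borrowed. Step (1) is an Ax-Lindemann statement, which for projective $X$ also follows from \cite[Theorem 1.3]{PT}. We prove it by differentiating a shortest linear relation, a classical way to prove the Kolchin-Ostrowski theorem on exponentials \cite{Ko}. The automorphism of $\bC$ in step (2) is modeled on the one in \cite[\S 8]{BW}, which makes one set dense; we make a set and its complement dense simultaneously. In step (4), the idea of specializing to $\Qb$ by countability comes from \cite[\S 6]{Si}, and our use of the Schneider-Lang theorem is close to that of Bost-K\"unnemann \cite[\S 3]{BK}.

\section{Rank one local systems on curves}

In this section we pass to curves and parametrize rank one local systems by differentials of the third kind.

\subsection{Notation} Varieties are irreducible, and complex varieties are identified with their sets of complex points. The Zariski closure of $S$ is $\ol S$. A subtorus is a connected algebraic subgroup of $\mb(X,1)$.

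A subset of a variety $W$ is {\bf thin} if it lies in a countable union of proper Zariski closed subsets. By Baire's theorem, a non-empty Euclidean open set is not thin. If $W$ is defined over a countable field $k\subset\bC$, the points that are not generic over $k$ form a thin set. Every isomorphism between two countable subfields of $\bC$ extends to an automorphism of $\bC$, since $\bC$ has the same transcendence degree over both.

\begin{rmk}\label{rmkDef}
In \cite[Definition 7.3.1]{BW}, the $K$-constructibility of a conjugate set is tested on all local systems of free $R$-modules on $X^\sigma$, with $R$ a regular $K$-algebra of finite type. One of these is the tautological rank one local system over $R=K[H_1(X^\sigma,\bZ)]$. For it, the test says that $S^\sigma$ is $K$-constructible in $\mb(X^\sigma,1)$. So a set that is absolute in the sense of \cite{BW} is absolute in our sense.
\end{rmk}

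\subsection{Reduction to curves}\label{subRed} Let $i:Y\ra X$ be a morphism of smooth varieties which is surjective on $H_1(\_,\bZ)$. Then $i^*:\mb(X,1)\ra\mb(Y,1)$ is injective. Since $(i^\sigma)^*(\chi^\sigma)=(i^*\chi)^\sigma$, every $(i^\sigma)^*$ is injective too, hence a closed embedding of algebraic groups defined over $\bQ$. Thus the properties of being $K$-constructible, being a translated subtorus, and containing a torsion point are the same for $S^\sigma$ and for $(i^*S)^\sigma$. When studying them, we may replace $X$ by $Y$.

This applies when $Y$ is a dense Zariski open subset of $X$. It also applies when $X$ is affine of dimension at least two and $Y$ is a general hyperplane section: by the theorems of Bertini and Lefschetz, $Y$ is then smooth and connected, and $\pi_1(Y)\ra\pi_1(X)$ is onto \cite[Part II, 5.1]{GM}. The case of a point being trivial, we may therefore replace $X$ by a curve, and remove finitely many points from this curve.

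\subsection{Differentials of the third kind} Let $X$ be a smooth curve, $\bar X$ its smooth completion, and $D=\bar X\setminus X$. Let $T(X)$ be the group of rational $1$-forms on $\bar X$ with at most simple poles and with integer residues at the points of $X$. It contains the vector space
$$
F(X)=H^0(\bar X,\Omega^1_{\bar X}(D)).
$$
A form $\omega\in T(X)$ defines a character $\chi_\omega\in\mb(X,1)$ by
$$
\chi_\omega(\gamma)=\exp\int_\gamma\omega,
$$
where $\gamma\in H_1(X,\bZ)$ is represented by any cycle avoiding the poles.

Every character is of this form. Indeed, by \cite{De} it is the monodromy of a line bundle on $\bar X$ with a connection $\nabla$ having logarithmic poles along $D$. For a non-zero rational section $s$, write $\nabla s=-\omega\otimes s$. Then $\omega\in T(X)$, and $\exp(\int\omega)\,s$ is a horizontal section. Moreover, for all $\omega\in T(X)$,
\begin{equation}\label{eqConj}
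(\chi_\omega)^\sigma=\chi_{\omega^\sigma}.
\end{equation}
This can be checked after removing the poles of $\omega$ from $X$, and then $\chi_\omega$ corresponds to the regular connection $d-\omega$ on the trivial bundle.

\begin{defn}
A {\bf family} over a smooth variety $W$ is a rational section $\omega$ of $\Omega^1_{\bar X\times W/W}$ whose polar locus contains no fiber $\bar X\times\{w\}$, and whose restriction $\omega_w$ to each fiber lies in $T(X)$. Its {\bf monodromy map} is
$$
m:W\ra\mb(X,1),\qquad w\mapsto\chi_{\omega_w}.
$$
\end{defn}

The map $m$ is holomorphic, because locally on $W$ one can integrate over fixed cycles avoiding the poles. Families can be pulled back along any morphism $W'\ra W$ of smooth varieties.

\begin{lemma}\label{lemCover}
The images of countably many monodromy maps cover $\mb(X,1)$.
\end{lemma}
\begin{proof}
Fix a countable algebraically closed field $k\subset\bC$ over which $\bar X$ and $D$ are defined. Let $\omega\in T(X)$, with poles $P_1,\ldots,P_r$ in $X$. Choose a smooth finitely generated $k$-subalgebra $R\subset\bC$ such that the $P_j$ extend to disjoint sections of $X_R$, and $\omega$ extends to a section of $\Omega^1_{\bar X_R/R}(D+\sum P_j)$. The residue along $P_j$ is an element of $R\subset\bC$ equal to an integer, so it is the same integer in every fiber. We obtain a family over $\spec(R\otimes_k\bC)$, defined over $k$, of which $\omega$ is a member. Up to isomorphism, only countably many families are defined over $k$.
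\end{proof}

\section{Ax-Lindemann for families}

In this section $X$ is a smooth curve, and we determine the Zariski closure of the image of a monodromy map.

\subsection{Statement}

\begin{prop}\label{propAL}
Let $m:W\ra\mb(X,1)$ be the monodromy map of a family $\omega$. Then $\ol{m(W)}$ is a translated subtorus.
\end{prop}

Fix $w_0\in W$. Subtracting $\omega_{w_0}$ from the family translates $m$, so we assume $m(w_0)=1$. For $\gamma\in\Gamma=H_1(X,\bZ)$, set
$$
f_\gamma(w)=\exp\int_\gamma\omega_w.
$$
These are holomorphic functions on $W$, with $f_{\gamma+\gamma'}=f_\gamma f_{\gamma'}$ and $f_\gamma(w_0)=1$.

\begin{lemma}\label{lemIndep}
The distinct functions among the $f_\gamma$ are linearly independent over $\bC$.
\end{lemma}

\subsection{Proofs}

\begin{proof}[Proof of Lemma \ref{lemIndep}]
Take finitely many of these functions, pairwise distinct and at least two in number. Choose $w_1\in W$ at which their values are pairwise distinct. There is an irreducible curve in $W$ through $w_0$ and $w_1$ \cite[\S 6]{Mu}. Pulling back to its normalization, we may assume that $W$ is a curve. Let $\bar W$ be its smooth completion.

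Let $p\in\bar W$, and let $t\in\bC(W)$ be a local parameter at $p$. For $N$ large, the form $t^N\omega$ on the surface $\bar X\times\bar W$ is regular at all but finitely many points of the fiber over $p$. Represent $\gamma$ by a cycle in $X$ avoiding these points. The cycle is compact, so $t^N\int_\gamma\omega_w$ is holomorphic for $w$ near $p$. Thus $f_\gamma=e^h$ on a punctured neighborhood of $p$, with $h$ meromorphic at $p$, and $df_\gamma/f_\gamma=dh$ there. As $p$ was arbitrary,
\begin{equation}\label{eqSecond}
df_\gamma/f_\gamma\ \text{ is a rational $1$-form on $\bar W$ with all residues zero.}
\end{equation}

Suppose the functions are linearly dependent. Take a shortest relation
$$
c_1u_1+\ldots+c_ru_r=0
$$
in which the $u_j$ are distinct functions among the $f_\gamma$, and the $c_j$ are non-zero elements of $\bC(W)$. Then $r\ge2$. Dividing by $c_1u_1$, we may assume $c_1=u_1=1$. Apply a non-zero rational vector field $\partial$ on $W$:
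$$
\sum_{j\ge2}\left(\partial c_j+c_j\frac{\partial u_j}{u_j}\right)u_j=0.
$$
By (\ref{eqSecond}) this is a shorter relation over $\bC(W)$, so its coefficients vanish. In particular $\partial(c_2u_2)=0$, and $u_2$ is a rational function. By (\ref{eqSecond}) again, $u_2$ has no zeros or poles on $\bar W$. Hence $u_2$ is the constant $u_2(w_0)=1$, which contradicts $u_2\ne u_1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propAL}]
The coordinate ring of $\mb(X,1)$ is the group algebra $\bC[\Gamma]$, and the ideal of $\ol{m(W)}$ is the kernel of the linear map given by $\gamma\mapsto f_\gamma$. Let $\Lambda=\{\gamma\mid f_\gamma=1\}$. By the lemma, this ideal is the kernel of $\bC[\Gamma]\ra\bC[\Gamma/\Lambda]$. So $\ol{m(W)}$ is the algebraic subgroup $\homo(\Gamma/\Lambda,\bC^*)$. It is connected because $W$ is.
\end{proof}

\section{The closure of an absolute set}

In this section we show that the components of the closure of an absolute set are translated subtori, and that conjugation respects them.

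\subsection{Linearity}

\begin{prop}\label{propLin}
Let $X$ be a smooth variety and $S\subset\mb(X,1)$ an absolute $\bC$-constructible set. Then every irreducible component of $\ol S$ is a translated subtorus.
\end{prop}

By \ref{subRed} we may assume that $X$ is a curve. Absoluteness enters through the following zero-one law.

\begin{lemma}\label{lem01}
For every monodromy map $m:W\ra\mb(X,1)$, either $A=m^{-1}(S)$ or its complement is thin in $W$.
\end{lemma}
\begin{proof}
Let $k\subset\bC$ be a countable algebraically closed field over which $\bar X$, $D$, $W$, and the family are defined. Any $\sigma\in\Aut(\bC/k)$ permutes the points of $W$, and $X^\sigma=X$. By (\ref{eqConj}) we have $m(\sigma(w))=m(w)^\sigma$, so
$$
\sigma(A)=m^{-1}(S^\sigma).
$$
Since $S^\sigma$ is constructible, $\sigma(A)$ is a Boolean combination of zero sets of holomorphic functions on $W$. Each such zero set is either $W$ or nowhere dense. Hence $\sigma(A)$ and its complement cannot both be dense in the Euclidean topology.

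Suppose that neither $A$ nor $W\setminus A$ is thin. List a countable basis of non-empty Euclidean open sets of $W$, each of them twice, as $U_1=U_2$, $U_3=U_4$, and so on. Choose inductively
\begin{itemize}
\item $a_j$ generic over $k(a_1,\ldots,a_{j-1})$, with $a_j\in A$ for $j$ odd and $a_j\notin A$ for $j$ even;
\item $b_j$ generic over $k(b_1,\ldots,b_{j-1})$, with $b_j\in U_j$.
\end{itemize}
This is possible since each genericity condition excludes only a thin set. For every $n$, both $(a_1,\ldots,a_n)$ and $(b_1,\ldots,b_n)$ are generic points of $W^n$ over $k$. So there is a $k$-isomorphism $k(a_1,a_2,\ldots)\ra k(b_1,b_2,\ldots)$ taking each $a_j$ to $b_j$. Extend it to $\sigma\in\Aut(\bC/k)$. Then $\sigma(A)$ and its complement both meet every $U_j$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propLin}]
Let $V$ be a component of $\ol S$. The set $S\cap V$ contains a dense Zariski open subset of $V$, so it is not thin in $V$. By Lemma \ref{lemCover} there is a monodromy map $m:W\ra\mb(X,1)$ such that
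\begin{equation}\label{eqThick}
m(W)\cap S\cap V\ \text{ is not thin in }V.
\end{equation}
Choose one with $\dim W$ minimal. Then $m^{-1}(S)$ is not thin in $W$. Otherwise it would be covered by countably many smooth locally closed subvarieties of smaller dimension, and one of them would satisfy (\ref{eqThick}).

By Lemma \ref{lem01}, $m^{-1}(S)$ has thin complement, so it is Euclidean dense in $W$. By continuity, $m(W)\subset\ol S$. Together with (\ref{eqThick}), this gives
$$
V\subset\ol{m(W)}\subset\ol S.
$$
The middle term is a translated subtorus by Proposition \ref{propAL}. In particular it is irreducible, so it equals $V$.
\end{proof}

\subsection{Conjugating the components} The next lemma is pure group theory. No continuity is assumed.

\begin{lemma}\label{lemGp}
Let $\phi:M\ra M'$ be an isomorphism of abstract groups between commutative complex algebraic groups. Suppose that $S\subset M$ and $S'=\phi(S)$ are constructible, and that the irreducible components of $\ol S$ and $\ol{S'}$ are translated subtori. Then $\phi$ maps each component of $\ol S$ onto a component of $\ol{S'}$, and $\phi(\ol S)=\ol{S'}$.
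\end{lemma}
\begin{proof}
Let $V$ be a component of $\ol S$ and let $y\in V$. Write $V=yH$ with $H$ a subtorus. For each $n\ge1$ the morphism $H\ra V$, $h\mapsto yh^n$, is surjective, so the $h$ with $yh^n\notin S$ form a thin subset of $H$. Hence there is $h\in H$ with $yh^n\in S$ for all $n\ge1$.

Put $g=\phi(h)$, and let $N$ be the Zariski closure of $\{g^n\mid n\ge1\}$. Then $\phi(y)N\subset\ol{S'}$. The chain of closed sets $N\supset gN\supset g^2N\supset\ldots$ stabilizes, so $gN=N$. As $g\in N$, we get $1\in N$, and therefore $\phi(y)\in\ol{S'}$. This proves $\phi(V)\subset\ol{S'}$.

The group $\phi(H)$ is divisible, so it has no non-trivial finite quotient, and its Zariski closure is a connected algebraic group. Thus $\phi(V)$ has irreducible closure and lies in a single component $V'$ of $\ol{S'}$. By symmetry, $\phi^{-1}(V')$ lies in a component of $\ol S$. That component contains $V$, so it is $V$. Hence $\phi(V)=V'$. By symmetry again, every component of $\ol{S'}$ arises in this way.
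\end{proof}

\section{Torsion criterion}

In this section we prove the arithmetic part of the theorem.

\subsection{Statement}

\begin{prop}\label{propTors}
Let $X$ be a smooth variety and $V\subset\mb(X,1)$. Suppose that $V^\sigma$ is a translated subtorus defined over $\Qb$ for every $\sigma\in\Aut(\bC)$. Then $V$ contains a torsion point.
\end{prop}

We use the following classical result, see \cite[Ch. IV, \S 4]{La}, \cite[Th\'eor\`eme 5.2.1]{Wa}, or \cite[\S 3]{BK}.

\begin{SL}
Let $G$ be a commutative algebraic group over $\Qb$, and let $\mathfrak h\subset\Lie G(\bC)$ be a subspace defined over $\Qb$. If $\mathfrak h$ is spanned over $\bC$ by vectors whose exponentials lie in $G(\Qb)$, then $\mathfrak h$ is the Lie algebra of an algebraic subgroup of $G$.
\end{SL}

\subsection{Curves over $\Qb$} For a smooth curve $X$ and a subgroup $\Lambda\subset H_1(X,\bZ)$, let
$$
\Lambda^\perp=\Big\{\eta\in F(X)\ \Big|\ \int_\gamma\eta=0\text{ for all }\gamma\in\Lambda\Big\}.
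$$

\begin{lemma}\label{lemSL}
Suppose that the curve $X$, the form $\omega\in F(X)$, and the subspace $\Lambda^\perp$ are defined over $\Qb$. If the values of $\chi_\omega$ on $\Lambda$ are algebraic, then they are roots of unity.
\end{lemma}
\begin{proof}
Let $J$ be the generalized Jacobian of $\bar X$ with modulus $D$ \cite[Ch. V]{Se}. It is a commutative algebraic group over $\Qb$. Its Lie algebra is the dual $F(X)^\vee$, compatibly with the $\Qb$-structures, and its exponential map sends the functionals $\int_\gamma$ with $\gamma\in H_1(X,\bZ)$ to $0$.

Let $P\subset F(X)^\vee$ be the $\bC$-span of the $\int_\gamma$ with $\gamma\in\Lambda$. It is the annihilator of $\Lambda^\perp$, so it is defined over $\Qb$. Hence so is
$$
\mathfrak h=\{(u,u(\omega))\mid u\in P\}\subset F(X)^\vee\oplus\bC=\Lie(J\times\bG_m)(\bC).
$$
This space is spanned by the vectors $(\int_\gamma,\int_\gamma\omega)$ with $\gamma\in\Lambda$. Their exponentials are the algebraic points $(0,\chi_\omega(\gamma))$. By the Schneider-Lang theorem, $\mathfrak h=\Lie H$ for an algebraic subgroup $H\subset J\times\bG_m$. Since $\mathfrak h\cap(0\oplus\bC)=0$, the group $H\cap(0\times\bG_m)$ is finite. It contains $(0,\chi_\omega(\gamma))$ for all $\gamma\in\Lambda$.
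\end{proof}

\subsection{Proof of Proposition \ref{propTors}} By \ref{subRed} we may assume that $X$ is a curve. Choose $\omega\in T(X)$ with $\chi_\omega\in V$. Removing the poles of $\omega$ from $X$, we may assume $\omega\in F(X)$. By hypothesis, for each $\sigma$,
$$
V^\sigma=\{\chi\mid\chi|_{\Lambda_\sigma}=\alpha_\sigma\}
$$
for some subgroup $\Lambda_\sigma\subset H_1(X^\sigma,\bZ)$ and some homomorphism $\alpha_\sigma:\Lambda_\sigma\ra\Qb^*$. Since $\chi_{\omega^\sigma}\in V^\sigma$, we have
$$
\Lambda_\sigma^\perp=\{\eta\in F(X^\sigma)\mid\chi_{\omega^\sigma+t\eta}\in V^\sigma\text{ for all }t\in\bC\}.
$$
This description and (\ref{eqConj}) show that $\Lambda_\sigma^\perp=(\Lambda_{\rm id}^\perp)^\sigma$. Choose a basis $\eta_1,\ldots,\eta_n$ of $F(X)$ such that $\eta_1,\ldots,\eta_e$ span $\Lambda_{\rm id}^\perp$.

Spread out these data over a smooth finitely generated $\Qb$-subalgebra $R\subset\bC$. Over $B=\spec R$ we obtain a smooth projective curve with disjoint sections extending the points of $D$. Each $b\in B(\bC)$ gives an open curve $X_b$, a form $\omega_b\in F(X_b)$, and a basis $\eta_{1,b},\ldots,\eta_{n,b}$ of $F(X_b)$. Over a small ball $U\subset B(\bC)$ the curves $X_b$ form a topologically trivial family. We identify all the groups $H_1(X_b,\bZ)$, $b\in U$, with one group $\Gamma$. The periods of $\omega_b$ and $\eta_{j,b}$ are then continuous in $b$.

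Outside a thin set, the points $b\in U$ are injective homomorphisms $R\ra\bC$. Such a point extends to some $\sigma\in\Aut(\bC)$, and the data at $b$ are the $\sigma$-conjugates of the original data. So the pair $(\Lambda,\alpha)=(\Lambda_\sigma,\alpha_\sigma)$, which we attach to $b$, satisfies:
\begin{enumerate}
\item[(a)] $\exp\int_\gamma\omega_b=\alpha(\gamma)$ for all $\gamma\in\Lambda$;
\item[(b)] $\int_\gamma\eta_{j,b}=0$ for all $\gamma\in\Lambda$ and $j\le e$;
\item[(c)] the functions $\gamma\mapsto\int_\gamma\eta_{j,b}$ on $\Lambda$, for $j>e$, are linearly independent over $\bC$.
\end{enumerate}

There are only countably many pairs consisting of a subgroup $\Lambda\subset\Gamma$ and a homomorphism $\alpha:\Lambda\ra\Qb^*$. By Baire's theorem, after shrinking $U$, one and the same pair $(\Lambda,\alpha)$ is attached to a dense subset of $U$. For this pair, the closed conditions (a) and (b) hold on all of $U$, and the open condition (c) holds on a non-empty open subset. Since $B(\Qb)$ is Euclidean dense in $B(\bC)$, all three hold at some point $b\in B(\Qb)$.

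At this point, (b) and (c) say that $\Lambda^\perp$ is spanned by $\eta_{1,b},\ldots,\eta_{e,b}$, so it is defined over $\Qb$. By (a) and Lemma \ref{lemSL}, $\alpha$ takes values in the group of roots of unity. That group is divisible and $\Gamma$ is finitely generated, so $\alpha$ extends to a character of $\Gamma$ of finite order. Now $(\Lambda,\alpha)=(\Lambda_\sigma,\alpha_\sigma)$ for some $\sigma$, and we have found a torsion point of $V^\sigma$. Conjugation is a group isomorphism, so $V$ contains a torsion point too. \qed

\section{Conclusion}

\subsection{Proof of Theorem \ref{thrmMain}} Let $K$ be $\bC$ or $\Qb$, and let $S$ be absolute $K$-constructible. We use induction on $\dim S$, starting from the empty set.

By Proposition \ref{propLin} applied to $S^\sigma$, the components of $\ol{S^\sigma}$ are translated subtori for every $\sigma$. They are defined over $K$, because $S^\sigma$ is $K$-constructible and $K$ is algebraically closed. By Lemma \ref{lemGp}, they are exactly the sets $V^\sigma$, where $V$ runs over the components of $\ol S$. If $K=\Qb$, Proposition \ref{propTors} now shows that each $V$ is a torsion-translated subtorus. So in both cases $\ol S$ is a finite union of sets of the required kind.

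Lemma \ref{lemGp} also gives
$$
(\ol S\setminus S)^\sigma=\ol{S^\sigma}\setminus S^\sigma.
$$
Hence $\ol S\setminus S$ is absolute $K$-constructible. Its dimension is smaller than that of $S$, so the theorem holds for it by induction. Therefore the theorem holds for $S=\ol S\setminus(\ol S\setminus S)$. \qed

\end{document}
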